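\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title[Drift-diffusion systems far from equilibrium]{Time-uniform bounds for multi-species drift-diffusion-Poisson systems far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider any number of charged species moving in a self-consistent electric field. Some are exchanged with reservoirs through a contact, and the others cannot leave the domain. We prove that the free energy enters a bounded absorbing set, however large the applied bias. Valences and diffusivities are arbitrary, and the boundary data may depend on time. In two dimensions, with or without coupling to the Navier--Stokes equations, Moser iterations then give time-uniform upper and lower bounds on all chemical potentials. This settles the question of uniform boundedness for the planar three-species memristor model under sustained bias, and yields global attractors, steady states and time-periodic solutions. In three dimensions, without fluid, we construct weak solutions with the same free energy bound.
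\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}

Memristors, ion channels and cells bounded by permselective membranes operate under a sustained voltage. They typically contain two kinds of carriers. The first kind crosses the contacts, like electrons and holes in a memristor, or cations at a cation-exchange membrane. The second kind is trapped, like oxygen vacancies or the anions of the membrane cell. The contacts keep supplying energy, so the second principle does not by itself prevent the densities from growing indefinitely. Whether they stay bounded is the first question about the long-time behavior of such models.

For boundary data compatible with thermal equilibrium, the free energy decreases, and uniform bounds go back to Gajewski and Gr\"oger~\cite{GG}. For the planar Nernst--Planck--Navier--Stokes system, Constantin and Ignatova~\cite{CI} proved convergence to equilibrium for such data. For nonequilibrium selective data they proved global existence, with estimates depending on the time horizon.

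Far from equilibrium, the known uniform bounds for Boltzmann statistics use a sign property of the drift term. It holds for two opposite species obeying the same type of boundary condition, and for systems reducible to this case. It leads to pointwise bounds~\cite{CIL1}, steady states~\cite{CIL2} and attractors~\cite{FI,Lee2}. It is lost for general systems of three species. It is also lost when a species is blocked at a boundary where the potential is prescribed.

The memristor model has both difficulties. Jourdana, J\"ungel and Zamponi~\cite{JJZ} constructed weak solutions, which are bounded in two dimensions. As J\"ungel and Nguyen~\cite{JN} point out, these bounds depend on $L\log L$ norms that were not controlled uniformly in time. The paper~\cite{JN} is the closest to ours. It proves time-uniform bounds in two dimensions in two situations: the data approach equilibrium at an integrable rate, or a steady state is close to equilibrium, with a threshold depending on the initial state. A large constant bias and a periodic bias remained open.

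Our strategy comes from the analysis of a corrosion model by Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel~\cite{CCMRV}, which builds on~\cite{GG}. These authors include the energy exchanged with the reservoirs in the free energy, deduce a bound on the electric field, and remove a truncation by Moser iterations on the chemical potentials. They need no restriction on the parameters. Their result concerns two species in one dimension, with constants depending on the final time. We show that a suitable accounting of the reservoirs makes this strategy uniform in time for the systems above.

\subsection{From the usual free energy to a dissipative one}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$. The densities $u_1,\dots,u_N$ and the electric potential $v_0$ satisfy
\begin{subequations}\label{P}
\begin{gather}
\pa_tu_i+\dv(u_iw+J_i)=R_i(u),\qquad J_i=-D_i(\n u_i+z_iu_i\n v_0),\label{P.u}\\
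-\dv(a\n v_0)=\rho+f,\qquad \rho=\sum_i z_iu_i .\label{P.v}
\end{gather}
In the \emph{solid case}, $w=0$. In the \emph{fluid case}, $d=2$ and
\begin{equation}\label{P.w}
\pa_tw+w\cdot\n w-\nu\Delta w+\n P=-\kappa\rho\n v_0,\qquad \dv w=0,\qquad w|_{\pa\Omega}=0 .
\end{equation}
The species are split into a set $\cO$ of \emph{open} species and a set $\cB$ of \emph{blocked} ones, either of which may be empty. Given a contact $\G\subset\pa\Omega$, and writing $\mathbf n$ for the outer normal, we impose
\begin{equation}\label{P.bc}
\begin{aligned}
&v_0=V^D\ \text{on }\G, &&a\n v_0\cdot\mathbf n=0\ \text{on }\pa\Omega\setminus\G,\\
&u_i=\gamma_i\ \text{on }\G, &&J_i\cdot\mathbf n=0\ \text{on }\pa\Omega\setminus\G &&(i\in\cO),\\
& &&J_j\cdot\mathbf n=0\ \text{on }\pa\Omega &&(j\in\cB).
\end{aligned}
\end{equation}
\end{subequations}
The chemical and electrochemical potentials are $v_i=\log u_i$ and $\xi_i=v_i+z_iv_0$, so that $J_i=-D_iu_i\n\xi_i$. The dissipation is comparable to $\cD=\sum_i\int_\Omega u_i|\n\xi_i|^2$.

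To account for the reservoirs, one subtracts $\sum_i\int_\Omega\zeta_iu_i$ from the free energy, where $\zeta_i$ extends the boundary value of $\xi_i$. The resulting functional satisfies an inequality of the form
\[
\frac{d\Psi}{dt}+c\,\cD\le C\sum_i\int_\Omega u_i|\n\zeta_i|^2+\cdots
\]
For a neutral mixture of large density, both $\cD$ and the right-hand side are proportional to that density. Hence the source cannot simply be absorbed when the bias is large.

We concentrate $\n\zeta_i$ near $\G$ with the logarithmic cut-off that Hopf~\cite{Hopf} introduced for the Navier--Stokes equations. This is useful only if $\cD$ controls a Hardy-type norm of $\sqrt{u_i}$. However, $\cD$ does not separately control $\n\sqrt{u_i}$ and $\sqrt{u_i}\,\n v_0$, because the blocked species form steep layers at $\G$ which dissipate nothing. Our main new point, Lemma~\ref{lem.neutral}, recovers the required control after shifting the potential pointwise, by at most one unit, towards neutrality. Two further ingredients are a corrector for the convective term and a bound on $\|v_0\|_\infty$ in terms of $\cD$.

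\subsection{Main results and outline}

Section~\ref{sec.set} contains the assumptions and the results: Theorem~\ref{th2} and Corollary~\ref{cor} for $d=2$, and Theorem~\ref{th3} for $d=3$. The dissipative free energy inequality is proved in Section~\ref{sec.energy}. In Section~\ref{sec.ex} we solve a truncated problem for $d=2$ and a time-discrete problem for $d=3$. The Moser iterations are carried out in Section~\ref{sec.bounds}, and the proofs are assembled in Section~\ref{sec.concl}.

\section{Mathematical setting and main results}\label{sec.set}

\subsection{Notation}

Integrals are over $\Omega$ unless otherwise stated, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We set $\delta(x)=\operatorname{dist}(x,\G)$ and $Z=\max_i|z_i|$. The space $H^1_\G$ consists of the functions of $H^1(\Omega)$ with zero trace on $\G$. We put $\cV_i=H^1_\G$ for $i\in\cO$ and $\cV_i=H^1(\Omega)$ for $i\in\cB$. For a set $I$ of species,
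\[
\sigma_I=\sum_{i\in I}u_i,\qquad \rho_I=\sum_{i\in I}z_iu_i,
\]
and the index is dropped when $I$ contains all species. Finally,
\[
Q=\sum_iu_i|\n\xi_i|^2,\qquad \cD=\int Q,\qquad X=1+\cD .
\]

\subsection{Assumptions on the data}

\begin{enumerate}[(H$_1$)]\itemsep=1mm
\item $\Omega$ is a bounded Lipschitz domain and $\G\subset\pa\Omega$ is closed and nonempty. The pair is regular in the sense of Gr\"oger~\cite{Gro}: near each boundary point, a bi-Lipschitz chart maps $\Omega$ to a half-cube, and $\G$ to its base, to half of its base, or to the empty set.
\item The valences $z_i$ are nonzero real numbers. The functions $D_i,a,f$ belong to $L^\infty(\Omega)$, and $D_i,a$ have positive lower bounds. The constants $\nu,\kappa$ are positive.
\item $R_i(u)=\alpha_ik(u)(1-u^\alpha)$, where $k\ge0$ is bounded and locally Lipschitz on $[0,\infty)^N$. The multi-index $\alpha$ satisfies $\sum_i\alpha_iz_i=0$ and $\alpha_j=0$ for $j\in\cB$.
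\item $V^D\in W^{1,\infty}(\R_+;W^{1,r}(\Omega))$ for some $r>d$. For $i\in\cO$, $\gamma_i=\exp(\xi_i^D-z_iV^D)$ with $\xi_i^D\in W^{1,\infty}(\Omega\times\R_+)$. In the fluid case, also $V^D\in W^{1,\infty}(\Omega\times\R_+)$.
\item $0\le u_i^{\rm in}\in L^\infty(\Omega)$, and $m_j=\int u_j^{\rm in}>0$ for $j\in\cB$. In the fluid case, $w^{\rm in}$ lies in the $L^2$ closure of the divergence-free test fields.
\end{enumerate}

The planar memristor model of~\cite{JN}, under the hypotheses of that paper, is the solid case with $z=(-1,1,1)$, $\cB=\{3\}$ and $\alpha=(1,1,0)$. Electroconvection between cation-exchange membranes is the fluid case in which the cations are open and the anions are blocked.

The constants $c,C>0$ depend only on the data in (H$_1$)--(H$_4$) and on the masses $m_j$. In particular they do not depend on time. Further dependences are shown by subscripts. We fix $\bar\gamma\ge1$ such that $\gamma_i\le\bar\gamma$ for all $i\in\cO$.

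For $g\in L^2(\Omega)$, let $Gg\in H^1_\G$ solve $\int a\n Gg\cdot\n\tilde g=\int g\tilde g$ for all $\tilde g\in H^1_\G$. We use the following known facts.
\begin{itemize}
\item Hardy's inequality~\cite{EHR}, and its consequence by duality:
\begin{equation}\label{hardy}
\|g/\delta\|_2\le C\|\n g\|_2\quad(g\in H^1_\G),\qquad \|\n Gg\|_2\le C\|\delta g\|_2\quad(g\in L^2).
\end{equation}
\item Stampacchia's lemma~\cite{Sta}: let $s,\vartheta>0$, and let $\omega\ge0$ be nonincreasing with $\omega(l')\le A^s(l'-l)^{-s}\omega(l)^{1+\vartheta}$ for $l'>l\ge l_0$. Then $\omega$ vanishes beyond $l_0+C_{s,\vartheta}A\,\omega(l_0)^{\vartheta/s}$. A standard consequence is $\|Gg\|_\infty\le C\|g\|_2$.
\item Gr\"oger's theorem~\cite{Gro}: $-\dv(a\n\,\cdot)$ is an isomorphism from $W^{1,r}_\G$ onto $(W^{1,r'}_\G)^*$ for all $r\ge2$ close enough to $2$.
\end{itemize}
When $d=2$, we decrease $r>2$ so that the last fact applies, and define $q$ by $1/q=1/2-1/r$. Since $W^{1,r'}\subset L^q$,
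\begin{equation}\label{groger}
\|\n Gg\|_r\le C\|g\|_{q'}\le C\|g\|_2 .
\end{equation}
For $d=2$ we also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_m\le C_m\|g\|_{H^1}^{1-1/m}\|g\|_1^{1/m},\qquad 1\le m<\infty .
\end{equation}

Let $V(t)$ be the solution of \eqref{P.v}, \eqref{P.bc} for $\rho=0$, so that $v_0=V+G\rho$. By the maximum principle, $V$ and $\pa_tV$ are bounded in $H^1\cap L^\infty$ uniformly in time. If $d=2$, then $V$ is also bounded in $W^{1,r}$. We measure the free energy by
\[
E=\int(1+\sigma)\log(1+\sigma)+\|\n(v_0-V)\|_2^2+\|w\|_2^2 .
\]

\subsection{Notions of solution}

Let $d=2$. A \emph{bounded solution} on $[0,T)$ is a pair $(u,w)$ which takes the initial values and has the following properties on each $(0,T')$, $T'<T$. Each $u_i$ is nonnegative, bounded, and belongs to $L^2(H^1)\cap H^1(\cV_i^*)$. For $i\in\cO$, $u_i=\gamma_i$ on $\G$. With $v_0=V+G\rho$,
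\begin{equation}\label{weak}
\langle\pa_tu_i,g\rangle=\int(u_iw+J_i)\cdot\n g+\int R_i(u)g\qquad\text{for all }g\in\cV_i .
\end{equation}
In the fluid case, $w\in C(L^2)\cap L^2(H_0^1)$ is the Leray solution of \eqref{P.w}. For a given force in $L^2(L^2)$, this solution exists, is unique and satisfies the energy equality~\cite[Ch.~III]{Tem}.

\begin{teo}\label{th2}
Let $d=2$ and assume {\rm(H$_1$)--(H$_5$)}. Then \eqref{P} has a unique bounded solution on $[0,\infty)$. There is a constant $C_*$, which depends on the initial state only through the masses $m_j$, such that
\begin{equation}\label{absE}
E(t)\le C_*\max\{1,\,E(0)-t/C_*\}\qquad\text{for }t\ge0,
\end{equation}
and
\begin{equation}\label{absv}
\sum_{i=1}^N\|\log u_i(t)\|_\infty+\|v_0(t)\|_{W^{1,r}}+\|w(t)\|_2\le C_*\qquad\text{for }t\ge C_*(1+E(0)).
\end{equation}
For every $\tau>0$, the left-hand side of \eqref{absv} is bounded on $[\tau,\infty)$ in terms of $\tau$ and an upper bound for $E(0)$. It is bounded on $[0,\infty)$ if the functions $\log u_i^{\rm in}$ are bounded.
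\end{teo}

Let $\mathcal X$ be the convex set of initial states satisfying (H$_5$) with given masses $m_j$, equipped with the $L^2$ distance.

\begin{cor}\label{cor}
Let $d=2$. If the boundary data are $\tau$-periodic in time, then \eqref{P} has a $\tau$-periodic solution in $\mathcal X$. If they do not depend on time, then $\mathcal X$ contains a steady state, and a compact invariant set attracting all its bounded subsets.
\end{cor}

For $d=3$, a \emph{weak solution} of the solid case is defined by the following requirements, on every bounded time interval.
\begin{itemize}
\item $u_i\ge0$, $E\in L^\infty$, $\sqrt{u_i}\in L^2(H^1_{\rm loc}(\Omega))$, and $J_i,R_i(u)\in L^1(L^1(\Omega))$.
\item $\log(1+u_i)\in L^2(H^1(\Omega))$, with trace $\log(1+\gamma_i)$ on $\G$ if $i\in\cO$.
\item $v_0-V\in L^\infty(H^1_\G)$, and \eqref{P.v} holds against test functions in $H^1_\G\cap L^\infty$.
\item $\iint(u_i\pa_tg+J_i\cdot\n g+R_i(u)g)=-\int u_i^{\rm in}g(0)$ for every $g\in C_c^1(\overline\Omega\times[0,\infty))$, required to vanish on $\G$ if $i\in\cO$.
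\end{itemize}

\begin{teo}\label{th3}
Let $d=3$, assume {\rm(H$_1$)--(H$_5$)}, and let the functions $\log u_i^{\rm in}$ be bounded. Then the solid case of \eqref{P} has a global weak solution satisfying \eqref{absE} for almost every $t$. Again $C_*$ depends on the initial state only through the masses $m_j$.
\end{teo}

\section{Free energy and a priori estimates}\label{sec.energy}

\subsection{What the dissipation controls}

In this subsection time is frozen. A \emph{state} is a family $u_i\in H^1(\Omega)$ with $\log u_i\in L^\infty$, such that $u_i\le\bar\gamma$ on $\G$ for $i\in\cO$ and $\int u_j=m_j$ for $j\in\cB$. Its potential $v_0=V+G\rho$ satisfies
\begin{equation}\label{poisson}
\int(\rho+f)g=\int a\n v_0\cdot\n g\qquad\text{for all }g\in H^1_\G .
\end{equation}
Since $\n u_i=u_i(\n\xi_i-z_i\n v_0)$, Young's inequality gives, for every set $I$ of species,
\begin{equation}\label{point}
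\n\rho_I\cdot\n v_0\le\tfrac12Q-c\,\sigma_I|\n v_0|^2 .
\end{equation}

We first treat the region where the open species carry an uncompensated charge. Put $K=\bar\gamma\sum_i|z_i|+\|f\|_\infty$ and $\Sigma=\{|\rho_\cO|>Z\sigma_\cB+K\}$.

\begin{lemma}\label{lem.charge}
Every state satisfies $\int_\Sigma\sigma_\cO|\n v_0|^2\le C\cD$ and $\|\rho\|_1\le CX^{1/2}$.
\end{lemma}

\begin{proof}
Let $I_\pm=\cO\cup\{j\in\cB:\pm z_j<0\}$ and $g_\pm=(\pm\rho_{I_\pm}-K)_+$. On $\G$ we have $\pm\rho_{I_\pm}\le\pm\rho_\cO\le K$, so $g_\pm\in H^1_\G$. Moreover $\pm\rho\ge\pm\rho_{I_\pm}$, so $\pm(\rho+f)\ge g_\pm$ on $\{g_\pm>0\}$. Take $g=\pm g_\pm$ in \eqref{poisson}. Its gradient is $\un_{\{g_\pm>0\}}\n\rho_{I_\pm}$, and \eqref{point} yields
\[
\int g_\pm^2+c\int_{\{g_\pm>0\}}\sigma_\cO|\n v_0|^2\le C\cD .
\]
Both claims follow from $|\rho_\cO|\le g_++g_-+Z\sigma_\cB+K$ and $\|\sigma_\cB\|_1\le C$.
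\end{proof}

The next lemma is our substitute for an $H^1$ bound on $\sqrt{u_i}$ up to the contact.

\begin{lemma}\label{lem.neutral}
For every state there is $\psi\in H^1_\G$ such that
\[
\sigma\le C(\psi^2+\sigma_\cB+1)\quad\text{in }\Omega,\qquad \|\n\psi\|_2^2\le C\cD .
\]
\end{lemma}

\begin{proof}
If $\cO=\emptyset$, take $\psi=0$. Otherwise, at each point, the function
\[
\Theta(s)=\sum_{i\in\cO}z_iu_ie^{-z_is}
\]
is strictly decreasing. If $\cO$ contains valences of both signs, $\Theta$ has a unique zero, which is a smooth function of $u\in(0,\infty)^N$. Let $s_*$ be its projection onto $[-1,1]$. If all valences in $\cO$ are positive we set $s_*=1$, and if all are negative we set $s_*=-1$. In each case $s_*\in H^1(\Omega)$. For all species, define
\[
\tilde u_i=u_ie^{-z_is_*},\qquad \tilde v=v_0+s_* .
\]
Then $e^{-Z}u_i\le\tilde u_i\le e^Zu_i$ and $\n\tilde u_i=\tilde u_i(\n\xi_i-z_i\n\tilde v)$. With $\tilde\sigma_I=\sum_{i\in I}\tilde u_i$, set
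\[
\psi=\Big(\sqrt{\tilde\sigma_\cO}-\Lambda\sqrt{1+\tilde\sigma_\cB}\Big)_+ .
\]
Writing $c_0=e^{-Z}\min_iz_i^2$, we fix $\Lambda>0$ so that $\Lambda^2\ge Ne^Z\bar\gamma$ and $c_0e^{-2Z}\Lambda^2>Z+K$. The first condition gives $\psi\in H^1_\G$. The bound on $\sigma$ is immediate.

On $\{\psi>0\}$ we have
\begin{equation}\label{dom}
\sigma_\cO\ge e^{-2Z}\Lambda^2(1+\sigma_\cB).
\end{equation}
On this set, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{gradpsi}
|\n\psi|^2\le C\sum_i\tilde u_i|\n\xi_i-z_i\n\tilde v|^2\le C\big(Q+\sigma_\cO|\n\tilde v|^2\big).
\end{equation}
We distinguish two regions.

On $\{|s_*|<1\}$, the function $\sum_{\cO}z_i\tilde u_i$ vanishes, and so does its gradient almost everywhere. Thus
\[
\Big(\sum_{i\in\cO}z_i^2\tilde u_i\Big)\n\tilde v=\sum_{i\in\cO}z_i\tilde u_i\n\xi_i ,
\]
whence $\sigma_\cO|\n\tilde v|^2\le CQ$.

On $\{s_*=\pm1\}$ we have $\n\tilde v=\n v_0$ almost everywhere, and $\pm\Theta(\pm1)\ge0$. Since $-\Theta'\ge c_0\sigma_\cO$ on $[-1,1]$, it follows that $\pm\rho_\cO=\pm\Theta(0)\ge c_0\sigma_\cO$. By \eqref{dom} and the choice of $\Lambda$, the set $\{\psi>0,\ |s_*|=1\}$ is contained in $\Sigma$. We conclude by integrating \eqref{gradpsi} and using Lemma~\ref{lem.charge}.
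\end{proof}

Away from $\G$, one can test \eqref{poisson} with a multiple of $\rho$, as in the local estimates of~\cite{BFPR,JJZ}. We adapt the width of the cut-off to $\cD$.

\begin{lemma}\label{lem.split}
For every state, $\rho=\rho'+\rho''$ with $\|\rho'\|_2\le CX^{1/2}$ and $\|\delta\rho''\|_2\le CX^{1/4}$. Moreover, $\|\delta\n\sqrt{u_i}\|_2^2\le CX$ for all $i$.
\end{lemma}

\begin{proof}
Let $\theta=\min(1,X^{1/4}\delta)$ and take $g=\theta^2\rho$ in \eqref{poisson}. By \eqref{point},
\[
\int\theta^2\rho(\rho+f)+c\int\theta^2\sigma|\n v_0|^2\le C\cD+CX^{1/4}\int\theta|\rho||\n v_0| .
\]
We use Young's inequality, the bound $\rho^2/\sigma\le Z|\rho|$ and Lemma~\ref{lem.charge} to get
\[
\int\theta^2\big(\rho^2+\sigma|\n v_0|^2\big)\le CX+CX^{1/2}\|\rho\|_1\le CX .
\]
Take $\rho'=\rho\un_{\{\theta=1\}}$, and note that $\delta=X^{-1/4}\theta$ on $\{\theta<1\}$. The last claim follows from $|\n\sqrt{u_i}|^2\le C(Q+\sigma|\n v_0|^2)$ and $\delta\le C\theta$.
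\end{proof}

It remains to exclude concentration in the layers at $\G$. The parameter $s$ below will be needed in Section~\ref{sec.ex}.

\begin{lemma}\label{lem.sup}
Let $u$ be a state and $s\in[0,1]$. Compute $\xi_i$ and $\cD$ with the potential $v_0=V+sG\rho$, and set $Y=1+\cD+\|\sigma\|_1+\|v_0\|_2^2$. Then $\|v_0\|_\infty\le CY^2$ and $\|\sigma\|_3\le e^{CY^2}$.
\end{lemma}

\begin{proof}
Let $\lambda=\operatorname{ess\,sup}v_0$, which is finite. For $z_i>0$, put $g_i=e^{(\xi_i-z_i\lambda)/2}$. Then $g_i^2=u_ie^{z_i(v_0-\lambda)}\le u_i$ and $4|\n g_i|^2\le Q$. As $H^1\subset L^6$, we obtain $\|g_i^2\|_3\le CY$.

Suppose that $\lambda\ge\|V\|_\infty+2$. On $\{v_0>\lambda-1\}$ we have $u_i\le e^Zg_i^2$ whenever $z_i>0$. Hence $s\rho+f\le F$ there, for a function $F\ge0$ with $\|F\|_3\le CY$. For $l\ge\lambda-1$, let $\omega(l)=|\{v_0>l\}|$ and test the Poisson equation with $(v_0-l)_+\in H^1_\G$. The Sobolev and H\"older inequalities give
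\[
(l'-l)\,\omega(l')^{1/6}\le\|(v_0-l)_+\|_6\le CY\omega(l)^{1/2},\qquad l'>l .
\]
Since $\omega>0$ on $[\lambda-1,\lambda)$, Stampacchia's lemma forces
\[
1\le CY\omega(\lambda-1)^{1/3}\le CY\big(Y/(\lambda-1)^2\big)^{1/3}.
\]
So $\lambda\le CY^2$ in all cases. The essential infimum is treated symmetrically, using the species with $z_i<0$. Finally, $u_i\le g_i^2e^{2Z\|v_0\|_\infty}$ for every $i$.
\end{proof}

\begin{prop}\label{prop.coerc}
For every state and every $w\in H^1_0(\Omega)^d$, we have $E\le C(X+\|\n w\|_2^2)^3$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem.neutral} and~\ref{lem.split}, with \eqref{hardy}, give $\|\sigma\|_1+\|v_0\|_{H^1}^2\le CX$. Thus $Y\le CX$ in Lemma~\ref{lem.sup} with $s=1$. Let $M=\|1+\sigma\|_1\in[|\Omega|,CX]$. By Jensen's inequality,
\[
\int(1+\sigma)\log(1+\sigma)\le M\log\big(\|1+\sigma\|_2^2/M\big)\le CX^3 .
\]
Poincar\'e's inequality takes care of $w$.
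\end{proof}

\subsection{The total free energy}

For parameters $0<\eta\le\e\le1$, introduce Hopf's cut-off
\[
\chi=\min\big(1,\e\log_+(\eta/\delta)\big).
\]
It is Lipschitz, equals $1$ near $\G$, vanishes on $\{\delta\ge\eta\}$, and satisfies $|\n\chi|\le\e/\delta$. Set $\zeta_i=\chi\xi_i^D$ for $i\in\cO$. In the solid case, set $\zeta_0=0$, $\zeta_j=0$ for $j\in\cB$, and $b_i=0$ for all $i$. In the fluid case, set
\[
\zeta_0=\chi V^D,\qquad \zeta_j=z_j\zeta_0\quad(j\in\cB),\qquad b_i=\zeta_i-z_i\zeta_0\quad(1\le i\le N).
\]
Let $\zeta$ be any of the functions $\zeta_0,\zeta_i,b_i$. Then $|\zeta|\le C$ and
\begin{equation}\label{hopf}
|\n\zeta|^2+|\pa_t\zeta|\le\min\big(C\e^2\delta^{-2},\,C_{\e,\eta}\big).
\end{equation}
In the bound on $\sigma$ from Lemma~\ref{lem.neutral}, we pair $\psi^2$ with the first entry of this minimum and $\sigma_\cB+1$ with the second. By \eqref{hardy}, every state satisfies
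\begin{equation}\label{key}
\int\sigma\big(|\n\zeta|^2+|\pa_t\zeta|\big)\le C\e^2\cD+C_{\e,\eta}.
\end{equation}

Define $\beta$ by $\beta(0)=0$ and $\beta'(s)=\min(1,\e\log_+(s/\bar\gamma))$. With $L=\bar\gamma e^{1/\e}$, we have $0\le\beta(s)\le s\le\beta(s)+L$. Our total free energy is
\[
\Psi=\sum_i\int\Big(u_i(\log u_i-1)-\zeta_iu_i+b_i\beta(u_i)\Big)+\int\Big(\frac a2|\n G\rho|^2+\rho V\Big)+\frac{\|w\|_2^2}{2\kappa}+C_0 .
\]
The corrector $b_i\beta(u_i)$ ensures that, at high densities, convection acts on $\Psi$ only through the charge. The terms containing $\zeta_i$, $b_i$ and $V$ are bounded by $C\|\sigma\|_1$. We can therefore fix $C_0$ so that
\begin{equation}\label{equiv}
c(1+E)\le\Psi\le C(1+E).
\end{equation}
The dissipation due to the reaction is $\cR=\int k(u)(u^\alpha-1)\log u^\alpha\ge0$.

\begin{prop}\label{prop.energy}
The parameters $\e,\eta$ can be chosen, depending only on the data in {\rm(H$_1$)--(H$_4$)} and on the masses $m_j$, so that the following holds. On any time interval where its chemical potentials are bounded, a bounded solution satisfies
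\begin{equation}\label{energy}
\frac{d\Psi}{dt}+c\big(\cD+\cR+\|\n w\|_2^2\big)\le C .
\end{equation}
In particular, there is a constant $\Psi_*$ such that $d\Psi/dt\le-1$ whenever $\Psi\ge\Psi_*$.
\end{prop}

\begin{proof}
The masses $m_j$ are conserved, so $u(t)$ is a state for almost every $t$. Put $\hat\zeta_i=\zeta_i-b_i\beta'(u_i)$. The derivative of $\Psi$ with respect to $u_i$ is $\xi_i-\hat\zeta_i$. It belongs to $\cV_i$, because $\xi_i=\zeta_i$ and $\beta'(u_i)=0$ on $\G$ when $i\in\cO$. We use it as a test function in \eqref{weak}. The chain rule is justified by mollifying in time $u_i-\gamma_i$ for $i\in\cO$, and $u_j$ for $j\in\cB$.

Since $\dv w=0$, we have $\sum_i\int u_iw\cdot\n\xi_i=\int\rho w\cdot\n v_0$, which cancels the work of the electric force. Hence
\[
\frac{d\Psi}{dt}+\frac\nu\kappa\|\n w\|_2^2=T_1+T_2+T_3+T_4,
\]
where
\begin{align*}
T_1&=-\sum_i\int D_iu_i\n\xi_i\cdot\n(\xi_i-\hat\zeta_i), &
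T_2&=\sum_i\int R_i(u)(\xi_i-\hat\zeta_i),\\
T_3&=\int\rho\,\pa_tV+\sum_i\int\big(\beta(u_i)\pa_tb_i-u_i\pa_t\zeta_i\big), &
T_4&=-\sum_i\int u_iw\cdot\n\hat\zeta_i .
\end{align*}

\emph{Reaction.} We have $\sum_i\alpha_i\xi_i=\log u^\alpha$ and $|\hat\zeta_i|\le C$. For every $A>0$, the function $A|y-1|-\frac12(y-1)\log y$ is bounded above on $(0,\infty)$. Therefore $T_2\le-\frac12\cR+C$.

\emph{Time dependence of the data.} Lemma~\ref{lem.charge} and \eqref{key} give $T_3\le C\e^2\cD+C_{\e,\eta}X^{1/2}$.

\emph{Diffusion.} Young's inequality gives $T_1\le-c\cD+C\sum_i\int u_i|\n\hat\zeta_i|^2$. In the solid case, $\hat\zeta_i=\zeta_i$ and $T_4=0$. Then \eqref{energy} follows from \eqref{key} on taking $\eta=\e$ small. The estimates used so far hold for any state, also when $d=3$.

In the fluid case,
\[
\n\hat\zeta_i=\n\zeta_i-\beta'(u_i)\n b_i-\e b_i\un_{\{\bar\gamma<u_i<L\}}(\n\xi_i-z_i\n v_0),
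\]
so that
\[
\int u_i|\n\hat\zeta_i|^2\le C\e^2\cD+C_{\e,\eta}+CL\int_{\{\delta<\eta\}}|\n v_0|^2 .
\]
Write $v_0=(V+G\rho')+G\rho''$ as in Lemma~\ref{lem.split}. We apply \eqref{groger} to the first part and \eqref{hardy} to the second, and find
\[
\int_{\{\delta<\eta\}}|\n v_0|^2\le C|\{\delta<\eta\}|^{1-2/r}X+CX^{1/2}.
\]

\emph{Convection.} Two integrations by parts and the identity $\zeta_i=z_i\zeta_0+b_i$ give
\[
T_4=-\int\rho\,w\cdot\n\zeta_0-\sum_i\int\big(u_i-\beta(u_i)\big)w\cdot\n b_i .
\]
By \eqref{hopf}, \eqref{hardy} and Lemma~\ref{lem.split},
\[
|T_4|\le\big(C\e\|\rho'\|_2+C_{\e,\eta}\|\delta\rho''\|_2+C_{\e,\eta}\big)\|w/\delta\|_2
\le\big(C\e X^{1/2}+C_{\e,\eta}X^{1/4}\big)\|\n w\|_2 .
\]

Altogether, with $W=X+\|\n w\|_2^2$,
\[
\frac{d\Psi}{dt}+c(W+\cR)\le C\big(\e+L|\{\delta<\eta\}|^{1-2/r}\big)W+C_{\e,\eta}W^{3/4}.
\]
We choose $\e$ small, which fixes $L$, and then $\eta$ small. Young's inequality gives \eqref{energy}. The last assertion holds because $W\ge c\Psi^{1/3}$, by Proposition~\ref{prop.coerc} and \eqref{equiv}.
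\end{proof}

\section{Existence results for approximate problems}\label{sec.ex}

\subsection{A truncated problem in two dimensions}

\begin{prop}\label{prop.local}
Let $d=2$. There is a bounded solution on an interval whose length depends only on the data in {\rm(H$_1$)--(H$_4$)} and on $\|u^{\rm in}\|_\infty$. Bounded solutions are unique. Among solutions with common bounds on $\|u\|_{L^\infty(\Omega\times(0,T))}$ and $\|w^{\rm in}\|_2$, the value at time $T$ is a Lipschitz function of the initial value in $L^2$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $l_0=\max(\bar\gamma,\max_i\|u_i^{\rm in}\|_\infty)$, $M=l_0+1$, and $T_Ms=\min(s_+,M)$. Fix $T\le1$. Given $\bar u\in L^2(\Omega\times(0,T))^N$, compute $v_0$ and $w$ from the densities $T_M\bar u_i$. Then solve the linear problems
\[
\pa_tu_i+\dv\big(u_iw-D_i\n u_i-D_iz_i(T_M\bar u_i)\n v_0\big)=R_i(T_M\bar u),
\]
in the sense of \eqref{weak}, with the prescribed initial and Dirichlet values.

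Since $L^\infty(L^2)\cap L^2(H^1)\subset L^4(L^4)$ and $\dv w=0$, Galerkin's method gives a unique solution. It is bounded in $L^2(H^1)\cap H^1(\cV_i^*)$ independently of $\bar u$. By the Aubin--Lions lemma, the map $\bar u\mapsto u$ has relatively compact range. It is continuous, by uniqueness for the linear and Navier--Stokes problems. Schauder's theorem provides a fixed point. Testing with $\min(u_i,0)$ shows that $u_i\ge0$, because $T_Mu_i=0$ and $R_i(T_Mu)\ge0$ on $\{u_i<0\}$.

\textbf{Step 2.} We remove the truncation for small $T$. For $l\ge l_0$, let
\[
y=(u_i-l)_+,\qquad \vartheta=1-2/r,\qquad \omega(l)=\int_0^T|\{u_i(t)>l\}|^\vartheta\,dt .
\]
When we test with $y$, the convective term vanishes. As $\|\n v_0\|_r\le C_M$ and $R_i\le C$, Gronwall's lemma gives
\[
\|y\|^2_{L^\infty(L^2)}+\|y\|^2_{L^2(H^1)}\le C_M\,\omega(l).
\]
The left-hand side controls $\|y\|^2_{L^s(L^{s/\vartheta})}$ for $s=2(1+\vartheta)$, uniformly in $T\le1$. Hence $\omega(l')\le C_M(l'-l)^{-s}\omega(l)^{1+\vartheta}$. Since $\omega(l_0)\le CT$, Stampacchia's lemma yields $u_i\le M$ when $T$ is small in terms of $M$.

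\textbf{Step 3.} Let $(\hat u,\hat w)$ be the difference of two solutions with densities bounded by some $M$, and let $w$ be one of the two velocities. Both fields are bounded in $L^r$, and their difference is bounded by $C\|\hat u\|_2$ in $L^2$. Testing with $(\hat u,\hat w)$ gives
\[
\frac d{dt}\|(\hat u,\hat w)\|_2^2+c\|\n(\hat u,\hat w)\|_2^2\le C_M\|(\hat u,\hat w)\|_q^2+C\|\n w\|_2\|\hat w\|_4^2 .
\]
By interpolation between $L^2$ and $H^1$, the time derivative is at most $C_M(1+\|\n w\|_2^2)\|(\hat u,\hat w)\|_2^2$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{A time-discrete problem in three dimensions}

Let $0<h\le1$, $t_n=nh$ and $u^0=u^{\rm in}$. We consider the fully implicit scheme
\begin{equation}\label{scheme}
\frac1h\int(u_i^n-u_i^{n-1})g+\int D_iu_i^n\n\xi_i^n\cdot\n g=\int R_i(u^n)g\qquad\text{for all }g\in\cV_i,
\end{equation}
where $v_0^n=V(t_n)+G\rho^n$, and $u_i^n=\gamma_i(t_n)$ on $\G$ for $i\in\cO$.

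\begin{prop}\label{prop.scheme}
Under the assumptions of Theorem~\ref{th3}, there are states $u^n$, $n\ge1$, solving \eqref{scheme}. Let $\Psi_n$ be the free energy of $u^n$, evaluated with the data at time $t_{n+1}$. There is a constant $\Psi_*$, independent of $h$, such that
\begin{equation}\label{discE}
\Psi_n-\Psi_{n-1}+ch(\cD^n+\cR^n)\le Ch,\qquad \Psi_n\le\max(\Psi_*,\Psi_0-t_n).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} Assume that the functions $\log u_i^{n-1}$ are bounded. In this step, constants may depend on $h$ and $u^{n-1}$. Let $p=2+2|\alpha|$. For $s\in[0,1]$ and $\bar u\in L^p(\Omega)^N$, replace $\bar u$ by its positive part and set $v=V(t_n)+sG(\sum_iz_i\bar u_i)$. Solve
\[
-h\dv\big(D_ie^{-z_iv}\n U_i\big)+\big(1+hs\alpha_ik(\bar u)\bar u^{\alpha-e_i}\big)e^{-z_iv}U_i=u_i^{n-1}+hs\alpha_ik(\bar u).
\]
Here $e_i$ is the $i$th unit multi-index, and the terms containing $\alpha_i$ are absent if $\alpha_i=0$. We impose $U_i=e^{\xi_i^D(t_n)}$ on $\G$ for $i\in\cO$, and natural boundary conditions otherwise.

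The zero-order coefficient is in $L^2$ and has a positive lower bound. The Lax--Milgram lemma and the maximum principle give a unique solution, with
\begin{equation}\label{slot}
0\le U_i\le Ce^{Z\|v\|_\infty}.
\end{equation}
Put $u_i=e^{-z_iv}U_i$. The map $(s,\bar u)\mapsto u$ sends bounded sets to bounded sets of $H^1\cap L^\infty$, so it is compact in $L^p$. It is continuous by uniqueness, and it is constant for $s=0$.

At a fixed point the zero-order coefficient is bounded, so $U_i$ has a positive lower bound. Thus $u$ is a state, and it solves \eqref{scheme} with potential $v$ and reaction $sR_i$. Test with $\xi_i-\xi_i^D(t_n)$, where $\xi_j^D=0$ for $j\in\cB$. Convexity, Young's inequality and the estimate used for $T_2$ give
\[
\sum_i\int u_i\log u_i+\frac s2\int a|\n G\rho|^2+c\,\cD\le C(1+\|\sigma\|_1).
\]
Since $u\log u$ is superlinear, the quantity $Y$ of Lemma~\ref{lem.sup} is bounded independently of $s$. That lemma bounds $\|v\|_\infty$, and then \eqref{slot} bounds $\|u\|_\infty$. The Leray--Schauder theorem gives a fixed point for $s=1$.

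\textbf{Step 2.} In the solid case, $\Psi(t,\cdot)$ is convex. Testing \eqref{scheme} with $\xi_i^n-\zeta_i(t_n)$ therefore gives
\[
\Psi(t_n,u^n)-\Psi_{n-1}\le h(T_1+T_2),
\]
where $T_1,T_2$ are evaluated at $(t_n,u^n)$. Moreover, $\Psi_n-\Psi(t_n,u^n)$ is the integral of $T_3$ over $(t_n,t_{n+1})$, with the densities frozen at $u^n$. The estimates in the proof of Proposition~\ref{prop.energy} give the first inequality in \eqref{discE}. By Proposition~\ref{prop.coerc} and \eqref{equiv}, $\Psi_n\le C(1+\cD^n)^3$. So $\Psi_n\ge\Psi_*$ implies $\Psi_n\le\Psi_{n-1}-h$ for a suitable $\Psi_*$. The second inequality follows by induction.
\end{proof}

\section{Lower and upper bounds for the chemical potentials}\label{sec.bounds}

In this section $d=2$, and $(u,w)$ is a bounded solution defined on $I=[t_0,t_0+\tau]$, where $0<\tau\le1$. No constant depends on $t_0$. We begin with a version of the Moser--Alikakos iteration~\cite{Ali}.

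\begin{lemma}\label{lem.moser}
Let $y\in L^2(I;H^1)\cap C(I;L^2)$ be bounded and nonnegative. Assume that, for all $p\ge2$,
\begin{equation}\label{moser}
\frac d{dt}\int y^p+c\int|\n y^{p/2}|^2\le p^2\int F(1+y^p),
\end{equation}
where $\|F(t)\|_{r/2}\le A$ on $I$. Then
\[
\|y(t_0+\tau)\|_\infty\le C_{A,\tau}\Big(1+\sup_I\|y\|_1\Big),\qquad
\sup_I\|y\|_\infty\le C_A\Big(1+\|y(t_0)\|_\infty+\sup_I\|y\|_1\Big).
\]
\end{lemma}

\begin{proof}
Let $g=y^{p/2}$, so that $\int Fg^2\le A\|g\|_q^2$. By \eqref{GN} and Young's inequality,
\begin{equation}\label{moser2}
\frac d{dt}\|g\|_2^2+c\|g\|_{H^1}^2\le C_Ap^{2q}\big(1+\|g\|_1^2\big).
\end{equation}
Set $s_p=t_0+\tau-2\tau/p$ and multiply by $(t-s_p)^2$ for $t\ge s_p$. By \eqref{GN} with $m=2$, the resulting term $2(t-s_p)\|g\|_2^2$ is at most $c(t-s_p)^2\|g\|_{H^1}^2+C\|g\|_1^2$. We integrate from $s_p$ and note that $s_{2p}-s_p=\tau/p$. The numbers
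\[
N_p=\max\Big(1,\sup_{[s_{2p},\,t_0+\tau]}\|y\|_p\Big)
\]
then satisfy $N_p\le(C_{A,\tau}p^{2q+2})^{1/p}N_{p/2}$. Iterating over $p=2,4,8,\dots$ proves the first bound.

For the second, integrate \eqref{moser2} from $t_0$ without weight, and iterate on $\max(1,\|y(t_0)\|_\infty,\sup_I\|y\|_p)$.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop.upper}
If $E\le A$ on $I$, then $\|u_i(t_0+\tau)\|_\infty\le C_{A,\tau}$ for all $i$.
\end{prop}

\begin{proof}
The $L^2$ estimate follows the method of~\cite{BHN,JJZ}. Let
\[
y_i=(u_i-\bar\gamma)_+\in\cV_i,\qquad \phi=\sum_i\|y_i\|_2^2,\qquad H=\sum_i\|y_i\|_{H^1}.
\]
We test with $y_i$ and use $\|\sigma\|_1\le A$ and \eqref{groger}:
\[
\phi'+cH^2\le C\|\sigma\n v_0\|_2^2+C_A\le C\|\sigma\|_q^2\big(1+\|\sigma\|_{q'}\big)^2+C_A .
\]
For $l\ge\bar\gamma+1$, we have $\|(u_i-l)_+\|_1\le A/\log l$. Applying \eqref{GN} to $(u_i-l)_+$ gives
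\[
\|\sigma\|_m\le Cl+CH^{1-1/m}(A/\log l)^{1/m},\qquad m\in\{q,q'\}.
\]
The two exponents of $H$ add up to $1$. For $l$ large in terms of $A$, Young's inequality thus yields $\phi'+cH^2\le C_A$. Since $\phi\le C_AH$ by \eqref{GN}, we get $\phi'+c_A\phi^2\le C_A$, and hence
\[
\phi(t)\le C_A\big(1+(t-t_0)^{-1}\big).
\]
In particular, $\|\n v_0\|_r\le C_{A,\tau}$ on the second half of $I$.

Now test with $py_i^{p-1}$. The convective term vanishes, $R_i\le C$, and $u_i=y_i+\bar\gamma$ on $\{y_i>0\}$. Young's inequality gives \eqref{moser} for $y_i$ with $F=C(1+|\n v_0|^2)$. We apply Lemma~\ref{lem.moser} on the second half of $I$.
\end{proof}

\subsection{Lower bounds}

Here we use the test functions of~\cite{CCMRV,GG}. They produce an additional dissipative term. Keeping it gives a bound that does not involve the initial lower bound.

\begin{prop}\label{prop.lower}
If all the densities are bounded by $M$ on $\Omega\times I$, then
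\[
\log u_i(t_0+\tau)\ge-C_{M,\tau}\qquad\text{for all }i.
\]
If in addition $\log u_i(t_0)$ is bounded, then $\log u_i$ is bounded on $\Omega\times I$.
\end{prop}

\begin{proof}
Fix $\ell>0$ such that $\ell\le\gamma_i$ for $i\in\cO$ and $\ell\le m_j/(2|\Omega|)$ for $j\in\cB$. For $\epsilon>0$, let
\[
y=\log_+\frac{\ell}{u_i+\epsilon}.
\]
If $i\in\cO$, then $y=0$ on $\G$. If $i\in\cB$, then $y=0$ on $\{u_i\ge\ell\}$, a set of measure at least $m_i/(2M)$. In both cases, $y$ and $y^{3/2}$ satisfy Poincar\'e's inequality with a constant $C_M$.

We test \eqref{weak} with $-py^{p-1}/(u_i+\epsilon)$. The gradient of this function is
\[
-\frac{p\,\Pi\,\n y}{u_i+\epsilon},\qquad \Pi=\big((p-1)y^{p-2}+y^{p-1}\big)\un_{\{y>0\}}.
\]
On $\{y>0\}$ we have $\n u_i=-(u_i+\epsilon)\n y$. The convective term vanishes, and $R_i\ge-C_Mu_i$. Hence, by Young's inequality,
\begin{equation}\label{low}
\frac d{dt}\int y^p+cp\int\Pi|\n y|^2\le C_M\,p\int\Pi\big(1+|\n v_0|^2\big).
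\end{equation}
Since $\|\n v_0\|_r\le C_M$, this implies \eqref{moser} with $A=C_M$.

For $p=2$, the right-hand side of \eqref{low} is at most $C_M(1+\|\n y\|_2)$. The dissipation on the left controls $\|\n y\|_2^2+\|\n y^{3/2}\|_2^2$. Therefore
\[
\frac d{dt}\|y\|_2^2+c_M\|y\|_2^3\le C_M .
\]
This gives both $\|y(t)\|_2\le C_M(1+(t-t_0)^{-1})$ and $\|y(t)\|_2\le\max(C_M,\|y(t_0)\|_2)$. We apply the first bound of Lemma~\ref{lem.moser} on the second half of $I$, and its second bound on all of $I$. The constants do not depend on $\epsilon$, so we may let $\epsilon\to0$.
\end{proof}

\section{Conclusion}\label{sec.concl}

\subsection{Proof of Theorem~\ref{th2}}

Proposition~\ref{prop.local} provides a unique maximal bounded solution on an interval $[0,T_{\max})$. By Proposition~\ref{prop.lower}, its chemical potentials are bounded on compact subintervals of $(0,T_{\max})$. Proposition~\ref{prop.energy} applies there, and $\Psi$ is continuous at $t=0$. Hence
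\[
\Psi(t)\le\max(\Psi_*,\Psi(0)-t).
\]
By \eqref{equiv}, this gives \eqref{absE} on $[0,T_{\max})$. Proposition~\ref{prop.upper} then shows that $\|u(t)\|_\infty$ stays bounded as $t\to T_{\max}$. The existence time in Proposition~\ref{prop.local} is uniform with respect to the starting time, so $T_{\max}=\infty$.

Now apply Propositions~\ref{prop.upper} and~\ref{prop.lower} on intervals of fixed length sliding along $\R_+$. Together with \eqref{absE} and \eqref{groger}, they give the bound on $[\tau,\infty)$. For $t\ge C_*E(0)$ we have $E(t)\le C_*$, so the same argument gives \eqref{absv} after enlarging $C_*$. The bound down to $t=0$ is the last assertion of Proposition~\ref{prop.lower}.\qed

\subsection{Proof of Corollary~\ref{cor}}

Let $S(t)$ map the initial state to the state at time $t$. Let $B_R$ be the set of elements of $\mathcal X$ of $L^2$ norm less than $R$. Note that $E$ is bounded on $B_R$. By Theorem~\ref{th2}, the orbit of $B_R$ is bounded, and eventually stays in a fixed set $B_{R_0}$. By Proposition~\ref{prop.local} and Theorem~\ref{th2}, $S(t)$ is continuous on bounded sets with uniformly bounded densities.

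For $t>0$, the densities in $S(t)B_R$ are uniformly bounded, and this set is relatively compact in $\mathcal X$. Indeed, on $[t/2,t]$ the corresponding solutions are bounded in $L^2(H^1)$, and their time derivatives are bounded in the natural dual spaces. By the Aubin--Lions lemma, any sequence of them has a subsequence converging in $L^2$ at some time of $(t/2,t)$. Continuous dependence carries the convergence to time $t$.

For periodic data we use Horn's theorem~\cite{Horn}. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ relatively open in $S_2$. Let $\mathcal P$ be continuous on $S_2$, with $\mathcal P^jS_1\subset S_2$ for all $j\ge1$ and $\mathcal P^jS_1\subset S_0$ for all large $j$. Then $\mathcal P$ has a fixed point.

Take $\mathcal P=S(\tau)$ and $S_0=\overline{\operatorname{conv}}\,\mathcal PB_{R_0}$. Choose $R_1$ with $S_0\subset B_{R_1}$, and then $R_2\ge R_0$ such that $B_{R_2}$ contains the orbit of $B_{R_1}$. The sets $S_2=\overline{\operatorname{conv}}\,\mathcal PB_{R_2}$ and $S_1=S_2\cap B_{R_1}$ have the required properties. This gives a periodic solution.

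For time-independent data, $S$ is a semigroup. The set $\mathcal K=\overline{S(1)B_{R_0}}$ is compact and absorbing, and every $S(t)$ is continuous on it. Its $\omega$-limit set is therefore compact and invariant, and attracts bounded sets. For each $n$, the previous argument gives a fixed point of $S(2^{-n})$, which necessarily lies in $\mathcal K$. A cluster point of this sequence is fixed by $S(t)$ for all dyadic $t$. By continuity in time, it is a steady state.\qed

\subsection{Proof of Theorem~\ref{th3}}

Let $u^h$ and $v_0^h$ be the piecewise constant interpolations of the solutions given by Proposition~\ref{prop.scheme}, and fix $T>0$. By \eqref{discE}, $E^h$ is bounded in $L^\infty(0,T)$ and $\cD^h+\cR^h$ is bounded in $L^1(0,T)$. Consequently,
\[
A_i^h:=\sqrt{u_i^h}\,\n\xi_i^h=2\n\sqrt{u_i^h}+z_i\sqrt{u_i^h}\,\n v_0^h
\]
is bounded in $L^2(L^2)$, and $J_i^h=-D_i\sqrt{u_i^h}A_i^h$ is bounded in $L^2(L^1)$. The functions $R_i(u^h)$ are equi-integrable. Indeed, for $l\ge2$ they are bounded by $Cl$ on $\{(u^h)^\alpha\le l\}$, and their $L^1$ norm on the complement is at most $C_{T,E(0)}/\log l$.

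Let $B$ be a ball compactly contained in $\Omega$. By Lemma~\ref{lem.split}, $\sqrt{u_i^h}$ is bounded in $L^2(H^1(B))$, so $u_i^h$ is bounded in $L^2(W^{1,1}(B))$. By \eqref{scheme}, its discrete time derivative is bounded in $L^1(H^3_0(B)^*)$. The discrete Aubin--Lions lemma~\cite{DJ} turns these two bounds into relative compactness in $L^1(B\times(0,T))$. After a diagonal extraction, $u_i^h\to u_i$ almost everywhere. The entropy bound upgrades this to convergence in $L^1(\Omega\times(0,T))$, so that $\sqrt{u_i^h}\to\sqrt{u_i}$ in $L^2(L^2)$.

We may assume that $v_0^h\rightharpoonup v_0$ weakly in $L^2(H^1)$. Then $A_i^h$ converges weakly in $L^2(L^2)$ to $2\n\sqrt{u_i}+z_i\sqrt{u_i}\,\n v_0$. It follows that $J_i^h\rightharpoonup J_i$ weakly in $L^1(L^1)$. Also $R_i(u^h)\to R_i(u)$ in $L^1(L^1)$, by Vitali's theorem. This suffices to pass to the limit in the Poisson equation and, after a summation by parts, in \eqref{scheme}.

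The inequality $|\n\log(1+u_i^h)|\le(Q^h)^{1/2}+Z|\n v_0^h|$ gives weak convergence of $\log(1+u_i^h)$ in $L^2(H^1)$. Hence the Dirichlet conditions are preserved. Finally, \eqref{absE} follows from \eqref{discE} and \eqref{equiv}, by lower semicontinuity of the integral of $E$ over any time interval.\qed

\subsection{Towards more general devices}

Two restrictions remain. First, all open species use the same contact, on which the potential is prescribed. Lemmas~\ref{lem.charge} and~\ref{lem.neutral} rely on this. We therefore do not cover the selective conditions of~\cite{CI} in which different species cross different parts of the boundary.

Second, in three dimensions we bound the free energy of the solutions that we construct, and we claim neither boundedness of the densities nor uniqueness. Global regularity in this dimension is a separate problem, stated as open in~\cite{Lee1} for blocked species with a prescribed potential.

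\end{document}
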